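\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mf}{\mathcal{M}_f(D)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title{\Large A First Moment Proof of the Law of Large Numbers\\ for Superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engl\"ander and Winter (2006) \cite{EW} proved a Law of Large Numbers for the superdiffusion associated with $Lu+\beta u-\alpha u^2$ on a domain $D\subseteq\mathbb{R}^d$: the local mass, divided by its mean, converges in probability to a martingale limit. They assumed that the generalized principal eigenvalue $\lambda_c$ of $L+\beta$ is positive, that $L+\beta-\lambda_c$ is product-critical with ground state $\phi_c$, and that $\alpha\phi_c$ is bounded.

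We give a short proof that uses no transformed superprocess, no martingale problem and no second moments. Their place is taken by the inequality $e^{-x}-e^{-x-y}\le y$, applied to the process started from a small multiple of its initial mass. The coefficient $\alpha$ never enters the argument, so the hypothesis on $\alpha\phi_c$ can be dropped from the theorem.
\end{abstract}

\section{Introduction}

\subsection{Preparation}

Let $D\subseteq\mathbb{R}^d$ be a domain and $\Mf$ the set of finite measures on it. We write $C^+(D)$ for the non-negative continuous functions, $C_b^+(D)$ and $C_c^+(D)$ for the bounded and the compactly supported ones, and $\la\nu,g\ra$ for $\int g\,\dd\nu$. Let
\[
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,
\]
with $a_{ij},b_i\in C^{1,\eta}(D)$ for some $\eta\in(0,1]$ and with $a(x)$ symmetric and positive definite. Let $\alpha,\beta\in C^\eta(D)$ satisfy $\alpha>0$ and $\sup\beta<\infty$. This is the setting of \cite{EW}. The process is constructed in Engl\"ander and Pinsky (1999) \cite{EP}.

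\begin{definition}[Superdiffusion]
The $(L,\beta,\alpha;D)$-superdiffusion is the time-homogeneous $\Mf$-valued Markov process $(X,\bP^\nu)$ with
\begin{equation}\label{laplace}
\bE^\nu e^{-\la X_t,g\ra}=e^{-\la\nu,u_g(\cdot,t)\ra},\qquad \nu\in\Mf,\ g\in C_b^+(D),
\end{equation}
where $u_g$ is the minimal non-negative solution of $\partial_tu=Lu+\beta u-\alpha u^2$ with initial value $g$.
\end{definition}

Let $(\cF_t)$ be the filtration of $X$. Besides the Markov property, we need two basic consequences of the definition. First, the exponent in \eqref{laplace} is linear in $\nu$. Applying this to $g\wedge n$ and letting $n\to\infty$ gives the \emph{branching property} in the form
\begin{equation}\label{branching}
\bE^{\ve\nu}e^{-\la X_t,g\ra}=\big(\bE^{\nu}e^{-\la X_t,g\ra}\big)^{\ve},
\qquad \ve>0,\ g\in C^+(D).
\end{equation}
Second, we have the usual \emph{first moment formula}: for $g\in C^+(D)$,
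\begin{equation}\label{mean}
\bE^\nu\la X_t,g\ra=\la\nu,\cS_tg\ra,\qquad
\cS_tg(x):=\mathbb{E}^x\Big[e^{\int_0^t\beta(\xi_s)\dd s}g(\xi_t);\,t<\tau_D\Big].
\end{equation}
Here $\xi$ is the $L$-diffusion and $\tau_D$ is its exit time from $D$. For completeness, the standard derivation is recalled in Appendix~\ref{appA}.

Let $\lambda_c$ be the \emph{generalized principal eigenvalue} of $L+\beta$, that is, the infimum of those $\lambda$ for which $(L+\beta-\lambda)u=0$ has a positive solution on $D$. One calls $L+\beta-\lambda_c$ \emph{critical} if it has no Green's function. The operator and its formal adjoint then have positive harmonic functions $\phi_c$ and $\tilde\phi_c$, unique up to constant factors. If moreover $\int_D\phi_c\tilde\phi_c\,\dd x<\infty$, the operator is \emph{product-critical}, and we normalize this integral to be $1$.

In the product-critical case, $g\mapsto e^{-\lambda_ct}\phi_c^{-1}\cS_t(\phi_cg)$ is the transition semigroup of a positive recurrent diffusion with invariant density $\phi_c\tilde\phi_c$. Such a diffusion is conservative and converges to equilibrium from every starting point. In other words, for all $x\in D$ and $f\in C_c^+(D)$,
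\begin{equation}\label{linear}
e^{-\lambda_ct}\cS_t\phi_c=\phi_c,\qquad
\lim_{t\to\infty}e^{-\lambda_ct}\cS_tf(x)=\phi_c(x)\int_Df\tilde\phi_c\,\dd y .
\end{equation}
See Pinsky (1995) \cite{P}, Section 4.9, in particular Theorem 4.9.9. This classical fact about the linear operator is also an input in \cite{EW}, and it is all that we take from criticality theory.

\subsection{Motivation}

By \eqref{mean} and \eqref{linear}, the expected local mass grows like $e^{\lambda_ct}$. Engl\"ander and Turaev (2002) \cite{ET} showed that $e^{-\lambda_ct}X_t$ converges in law when $D=\mathbb{R}^d$, $\lambda_c>0$ and $\alpha\phi_c$ is bounded. Fleischmann and Swart (2003) \cite{FS} obtained $L^2$-convergence for the super-Wright--Fisher diffusion. Engl\"ander and Winter \cite{EW} then proved convergence in probability on every domain. They identify $e^{-\lambda_ct}\phi_cX_t$ as a time-inhomogeneous superdiffusion and bound its total mass in $L^2$ through the martingale problem. They then condition on an intermediate time and control the error by an inhomogeneous variance formula.

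Later proofs cover more general branching mechanisms, under moment conditions and with heavier tools. Eckhoff, Kyprianou and Winkel (2015) \cite{EKW} and Chen, Ren and Yang (2019) \cite{CRY} use skeleton and spine decompositions. Palau and Yang (2020) \cite{PY} use a stochastic integral representation.

The shortest earlier argument known to us is the second moment method. One centers the test function, $\hat f:=f-\phi_c\int f\tilde\phi_c$, and deduces that $e^{-\lambda_ct}\la X_t,\hat f\ra\to0$ in $L^2$ from
\[
\operatorname{Var}^\mu\la X_t,\hat f\ra=2\int_0^t\big\la\mu,\cS_s\big[\alpha(\cS_{t-s}\hat f)^2\big]\big\ra\,\dd s .
\]
Recent instances, under uniform versions of \eqref{linear}, are in Yang (2026) \cite[Section 2.1]{Y} and, for particle systems, in Dean, Engl\"ander and Horton (2025) \cite[Section 3]{DEH}. The method adapts to the present setting and is quick once the variance formula is available. However, that formula must first be derived from the nonlinear equation, for a signed function $\hat f$ and a coefficient $\alpha$ that may both be unbounded. A hypothesis on $\alpha$ is then needed to dominate the integral.

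Our observation is that the fluctuations of the local mass need not be computed at all. The branching property alone forces them to be dominated by those of a non-negative martingale, and such a martingale always converges. The variance formula, its derivation and the accompanying hypothesis are all replaced by Lemma~\ref{key} below, whose proof takes three lines.

Two ingredients are borrowed. Conditioning on an intermediate time is done as in \cite{EW}, and goes back at least to Asmussen and Hering (1976) \cite{AH}. Lemma~\ref{key} is a weak form of the familiar subadditivity of Laplace exponents, and an elementary case of the positive association of infinitely divisible random measures; see Evans (1990) \cite{Ev}. We have not seen it used to prove the Law of Large Numbers. That such a law can hold without higher moments has precedents for particle models, for instance in Athreya (1968) \cite{At} and Nerman (1981) \cite{N}.

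\section{Main Result}

The following is in force from now on.

\begin{assumption}\label{ass}
The operator $L+\beta-\lambda_c$ is product-critical, and the initial measure $\mu\in\Mf$ satisfies $0<\la\mu,\phi_c\ra<\infty$.
\end{assumption}

These are the hypotheses of Theorem 1 in \cite{EW}, without the conditions $\lambda_c>0$ and $\|\alpha\phi_c\|_\infty<\infty$. We begin with two lemmas.

\begin{lemma}[Replacing part of the mass by its mean]\label{key}
Let $\nu\in\Mf$, $r\ge0$ and $g,h\in C^+(D)$. Suppose that $A:=\la X_r,g\ra$ and $B:=\la X_r,h\ra$ have finite means under $\bP^\nu$. Then
\[
\bE^\nu e^{-A-\bE^\nu B}\le\bE^\nu e^{-A-B}.
\]
\end{lemma}

\begin{proof}
Integrate the inequality $e^{-A}-e^{-A-B}\le B$ with respect to $\bP^{\ve\nu}$. By \eqref{branching} and \eqref{mean},
\[
\big(\bE^\nu e^{-A}\big)^\ve-\big(\bE^\nu e^{-A-B}\big)^\ve\le\ve\,\bE^\nu B .
\]
Dividing by $\ve$ and letting $\ve\downarrow0$ gives $\log\bE^\nu e^{-A}-\log\bE^\nu e^{-A-B}\le\bE^\nu B$.
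\end{proof}

\begin{lemma}[Limit of the weighted mass]\label{mart}
Under $\bP^\mu$, the process $M_t:=e^{-\lambda_ct}\la X_t,\phi_c\ra$ is a non-negative martingale. Hence it converges in probability to a finite limit $M_\infty$.
\end{lemma}

\begin{proof}
We have $M_0<\infty$. For $s\le t$, the Markov property, \eqref{mean} and \eqref{linear} give $\bE^\mu[M_t\mid\cF_s]=e^{-\lambda_ct}\la X_s,\cS_{t-s}\phi_c\ra=M_s$.
\end{proof}

In \cite{EW}, $M_t$ and $M_\infty$ are denoted by $\overline X^H_t$ and $\overline X^H_\infty$.

\subsection{Heuristics for the proof}

Split $M_t$ into the local mass $A_t$ that interests us and the remainder $B_t\ge0$. Given the past up to a late time $s$, the sum $A_t+B_t$ is almost deterministic, because $M$ converges. Each summand could still fluctuate, but only if the other fluctuated in the opposite direction. The branching property rules this out: $A_t$ and $B_t$ are built from the non-negative contributions of the same Poisson collection of families, so they are positively correlated. Thus $A_t$ should be close to its conditional mean, which \eqref{linear} determines. Lemma~\ref{key} supplies the amount of positive correlation needed to make this rigorous.

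\subsection{Main theorem}

\begin{theorem}[Law of Large Numbers]\label{main}
Under Assumption~\ref{ass}, for every $f\in C_c^+(D)$ with $f\not\equiv0$,
\begin{equation}\label{lln}
\lim_{t\to\infty}\frac{\la X_t,f\ra}{\bE^\mu\la X_t,f\ra}=\frac{M_\infty}{\la\mu,\phi_c\ra}
\qquad\text{in $\bP^\mu$-probability.}
\end{equation}
\end{theorem}

This contains Theorem 1 of \cite{EW}.

\begin{remark}[The omitted hypotheses]
Under Assumption~\ref{ass} alone, $M_\infty$ may vanish almost surely. The two additional hypotheses of \cite{EW} exclude this. Appendix~\ref{appB} gives a direct proof of that fact, and shows that \eqref{lln} then holds in $L^2$ as well. The proof of Theorem~\ref{main} does not use that appendix.
\end{remark}

\begin{remark}[Scope]
The proof uses only the Markov property and \eqref{branching}--\eqref{linear}. It therefore applies unchanged to any measure-valued Markov process with these properties, whatever its motion and branching mechanism. It does not address the almost sure convergence conjectured in \cite{EW}.
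\end{remark}

\section{Proof of the result}

Write $\bP=\bP^\mu$, $\bE=\bE^\mu$ and $\bE_s=\bE[\,\cdot\mid\cF_s]$. The ratio in \eqref{lln} is unchanged when $f$ is multiplied by a positive constant, so we may assume that $f\le\phi_c$. Put $c:=\int_Df\tilde\phi_c\,\dd x>0$ and, for $s\le t$,
\[
A_t:=e^{-\lambda_ct}\la X_t,f\ra,\qquad
B_t:=e^{-\lambda_ct}\la X_t,\phi_c-f\ra,\qquad
\Delta_{s,t}:=A_t-\bE_sA_t .
\]

\medskip\noindent
\textbf{Step 1: $A_t$ is close to its conditional mean.}
Since $A_t+B_t=M_t$ is a martingale, we have $A_t+\bE_sB_t=M_s+\Delta_{s,t}$. By the Markov property, Lemma~\ref{key} with $\nu=X_s$ and $r=t-s$ therefore says that
\[
\bE_s\,e^{-M_s-\Delta_{s,t}}\le\bE_s\,e^{-M_t}.
\]
Let $\psi(z):=e^{-z}-1+z$. Taking expectations and using $\bE_s\Delta_{s,t}=0$, we get
\begin{equation}\label{core}
\bE\big[e^{-M_s}\psi(\Delta_{s,t})\big]\le\bE e^{-M_t}-\bE e^{-M_s}.
\end{equation}
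Let $s,t\to\infty$ with $s\le t$. The right side of \eqref{core} tends to $0$ by Lemma~\ref{mart} and bounded convergence. Since $\psi\ge0$ and $e^{-M_s}\to e^{-M_\infty}>0$, it follows that $\psi(\Delta_{s,t})\to0$ in probability. As $\psi(z)\ge\psi(\delta)>0$ whenever $|z|\ge\delta>0$, we conclude that
\begin{equation}\label{fluct}
\lim_{s\to\infty}\,\sup_{t\ge s}\,\bP\big(|\Delta_{s,t}|>\delta\big)=0\qquad\text{for all }\delta>0 .
\end{equation}

\medskip\noindent
\textbf{Step 2: the conditional mean converges.}
Fix $s$. By \eqref{linear}, the functions $e^{-\lambda_cr}\cS_rf$ lie between $0$ and $\phi_c$ and tend to $c\phi_c$ pointwise as $r\to\infty$. Since $\la X_s,\phi_c\ra<\infty$ a.s., dominated convergence gives
\begin{equation}\label{cond}
\bE_sA_t=e^{-\lambda_ct}\la X_s,\cS_{t-s}f\ra\longrightarrow cM_s\qquad\text{a.s. as }t\to\infty .
\end{equation}
Hence, for every $\delta>0$,
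\[
\limsup_{t\to\infty}\bP\big(|A_t-cM_\infty|>3\delta\big)
\le\sup_{t\ge s}\bP\big(|\Delta_{s,t}|>\delta\big)+\bP\big(c|M_s-M_\infty|>\delta\big).
\]
The right side tends to $0$ as $s\to\infty$, by \eqref{fluct} and Lemma~\ref{mart}. Thus $A_t\to cM_\infty$ in probability. Finally, \eqref{cond} with $s=0$ reads $\bE A_t\to c\la\mu,\phi_c\ra>0$, and dividing gives \eqref{lln}. \hfill$\square$

\appendix

\section{The first moment formula}\label{appA}

Formula \eqref{mean} is often stated for bounded coefficients, so we recall why it needs no bound on $\alpha$. Let $g\in C_b^+(D)$. Choose smooth domains $D_n\subset\subset D$ increasing to $D$, and $g_n\in C_c^+(D_n)$ increasing to $g$. The minimal solution $u_g$ is the increasing limit of the solutions $u_n$ on $D_n$ with initial value $g_n$ and zero boundary values; see \cite[Appendix A]{EP}.

Each $u_n$ solves a linear equation with the bounded potential $\beta-\alpha u_n$. Apply the Feynman--Kac formula on $D_n$ and let $n\to\infty$. Since $\sup\beta<\infty$, bounded convergence gives
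\begin{equation}\label{fk}
u_g(x,t)=\mathbb{E}^x\Big[e^{\int_0^t[\beta(\xi_s)-\alpha(\xi_s)u_g(\xi_s,t-s)]\,\dd s}\,g(\xi_t);\ t<\tau_D\Big].
\end{equation}
In particular, $u_{\theta g}(\cdot,r)\le\theta\,\cS_rg$ for all $\theta,r>0$. On $\{t<\tau_D\}$, the function $\alpha$ is bounded along the path $\xi_{[0,t]}$. So \eqref{fk} shows that $\theta^{-1}u_{\theta g}(\cdot,t)\to\cS_tg$ boundedly and pointwise as $\theta\downarrow0$. By monotone convergence and \eqref{laplace},
\[
\bE^\nu\la X_t,g\ra=\lim_{\theta\downarrow0}\theta^{-1}\big(1-e^{-\la\nu,u_{\theta g}(\cdot,t)\ra}\big)=\la\nu,\cS_tg\ra .
\]
Another application of monotone convergence extends this to $g\in C^+(D)$.

\section{Non-degeneracy of the limit}\label{appB}

Put $m:=\la\mu,\phi_c\ra$ and
\[
J:=\int_0^\infty e^{-2\lambda_cs}\big\la\mu,\cS_s[\alpha\phi_c^2]\big\ra\,\dd s .
\]
If $\lambda_c>0$ and $\alpha\phi_c$ is bounded, then \eqref{linear} gives $J\le\lambda_c^{-1}\|\alpha\phi_c\|_\infty\,m<\infty$. Remark 2 in \cite{EW} suggests that $J<\infty$ might be able to replace the bound on $\alpha\phi_c$. Theorem~\ref{main} and the following proposition confirm this.

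\begin{proposition}[Convergence in $L^2$]
If Assumption~\ref{ass} holds and $J<\infty$, then $\bE^\mu M_\infty=m>0$, and \eqref{lln} holds in $L^2(\bP^\mu)$.
\end{proposition}

\begin{proof}
Fix $t,\theta>0$, and let $g\in C_b^+(D)$ satisfy $g\le\theta e^{-\lambda_ct}\phi_c$. Then
\[
u_g(\cdot,t-s)\le\cS_{t-s}g\le\theta e^{-\lambda_cs}\phi_c,\qquad 0\le s\le t .
\]
Use $e^{-z}\ge1-z$ for the term containing $\alpha$ in \eqref{fk}, and then the Markov property of $\xi$. This yields
\[
u_g(\cdot,t)\ge\cS_tg-\int_0^t\cS_s\big[\alpha\,u_g(\cdot,t-s)\,\cS_{t-s}g\big]\dd s
\ge\cS_tg-\theta^2\int_0^te^{-2\lambda_cs}\cS_s[\alpha\phi_c^2]\,\dd s .
\]
Insert this in \eqref{laplace} and let $g\uparrow\theta e^{-\lambda_ct}\phi_c$, to get $\bE^\mu e^{-\theta M_t}\le e^{-\theta m+\theta^2J}$. Equivalently,
\[
\bE^\mu\psi(\theta M_t)\le e^{-\theta m+\theta^2J}-1+\theta m .
\]
Divide by $\theta^2$ and let $\theta\downarrow0$. Fatou's lemma gives $\bE^\mu M_t^2\le m^2+2J$. Hence the martingale $M$ converges in $L^2$, its square is uniformly integrable, and $\bE^\mu M_\infty=m$. Since $0\le A_t\le M_t$, the convergence $A_t\to cM_\infty$ of Section 3 also holds in $L^2$.
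\end{proof}

\end{document}
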